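\documentclass[10pt, a4paper]{article}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Qed}{\hfill$\square$\medskip}
\newcommand{\Step}[2]{\medskip\noindent{\bf Step #1:} {\em #2}\\}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title{Involutions on surfaces with $p_g=q=0$ and $K^2=3$:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a minimal surface of general type with $p_g=0$ and $K^2=3$, and let $i$ be an involution with which the bicanonical map is not composed. Rito proved that a non-rational quotient $S/i$ is birationally Enriques or properly elliptic, described the branch curves, and realized both kinds of quotient on one surface by means of computer algebra. We give a short proof of this theorem which needs no computer. Our example comes from the graph of one rational function of degree $2$. It has a hyperelliptic fibration of genus $3$, and its bicanonical map is a morphism of degree $2$ onto a rational sextic.
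\end{abstract}

\section{Introduction}

Surfaces of general type with $p_g=q=0$ are not classified, and one way to approach them is through their involutions. This was done for $K^2=1$ in \cite{CCM}, for $K^2=2$ in \cite{CMP}, for $K^2=7$ in \cite{LS} and for $K^2=8,9$ in \cite{DMP}.

For $K^2=3$, Rito \cite{Ri2} treated the involutions with which the bicanonical map is not composed. His main result is Theorem \ref{main} below. His list of cases is deduced from formulas of \cite{Ri1}, and most of the work lies in the example. This is a bidouble plane whose branch curve contains a quintic and a sextic with prescribed infinitely near singularities. The system Magma is used to find these curves over a quadratic number field, to compute the dimensions of six linear systems, and to compute the degree of the bicanonical image. The later paper \cite{Ri3} has more direct constructions, but for $4\leq K^2\leq 7$.

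Here we prove the whole theorem from standard surface theory and the holomorphic Lefschetz formula. The example is a free quotient of a bidouble cover of $\PP^1\times\PP^1$. Its branch curve consists of two fibres and of the four images of one graph under a rotation of order $4$, so its singularities are read off from a small table of values. The vanishing of $p_g$ comes down to two $2\times2$ determinants, and no plurigenus of a quotient has to be computed. The degree of the bicanonical map follows from the fact that a cubic field extension has no proper intermediate field.

Several ideas are borrowed. The count of fixed points is as in \cite{DMP}. The use of the nef divisor $2K_W+B'$ with the index theorem, and the arguments for Proposition \ref{num}, follow \cite{CCM}, \cite[\S4]{CMP} and \cite[\S3]{LS}; see also the proof of \cite[Theorem 5]{Ri2}. Obtaining both quotients from one bidouble cover is the plan of \cite{Ri2}. The construction closest to ours is \cite[\S4]{Ri3}, where two conjugate curves of bidegree $(1,2)$, tangent to the branch curve of the Horikawa model of an Enriques surface, produce a quadruple point. Lowering $K^2$ with a point common to the three branch divisors goes back to Burniat ({\it cf.} \cite{Ca}). What we add is the symmetric configuration and the argument for the bicanonical degree.

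Sections \ref{gen} and \ref{numer} establish the few formulas that we need. The theorem is stated in Section \ref{poss}, where the list of cases is obtained. The example occupies Section \ref{example}.

\bigskip
\noindent{\bf Notation}

Varieties are complex and projective, and $\equiv$ is linear equivalence. A map $\phi$ is {\em composed with} an involution $i$ if $\phi\circ i=\phi$. A {\em $(-n)$-curve} is a smooth rational curve of self-intersection $-n$. Infinitely near points are counted among the singular points of a curve. A {\em $(3,3)$-point} is a triple point with a second triple point infinitely near to it.

\section{Generalities on involutions}\label{gen}

Let $S$ be a smooth minimal surface of general type with $p_g=0$ and $K_S^2=3$. Then $q(S)=0$, $h^0(2K_S)=4$ and $h^1(2K_S)=h^2(2K_S)=0$ (see \cite[VII]{BHPV}). We write $\phi_2$ for the bicanonical map.

An involution $i$ of $S$ fixes a smooth curve $R$, possibly empty or disconnected, and $t$ isolated points. Let $h:V\to S$ be the blow-up of these points and let $W$ be the quotient of $V$ by the induced involution:
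$$
\begin{CD} V@>h>>S\\ @V\pi VV @VVV\\ W@>>> S/i. \end{CD}
$$
The surface $W$ is smooth, with $p_g(W)=q(W)=0$. The branch curve of $\pi$ is a disjoint union
$$B=B'+A_1+\cdots+A_t,$$
where $B'\simeq R$ and the $A_k$ are $(-2)$-curves. The class of $B$ is divisible by $2$.

The holomorphic Lefschetz formula \cite[\S4]{AS} computes, for $m$ even, the alternating sum of the traces of $i$ on the cohomology of $mK_S$. Each isolated fixed point contributes $\frac14$, and each fixed curve $\Gamma$ contributes $\frac12(1-g(\Gamma)+mK_S\Gamma)+\frac14\Gamma^2$. By adjunction this reads
\begin{equation}\label{lef}
\sum_k(-1)^k\,{\rm tr}\bigl(i\,|\,H^k(S,mK_S)\bigr)=\frac{t+(2m-1)K_SR}{4}.
\end{equation}

\begin{lemma}\label{KR}
The map $\phi_2$ is not composed with $i$ if and only if $K_SR=1$, and in that case $t=5$.
\end{lemma}
{\bf Proof:} For $m=0$, (\ref{lef}) gives $t=K_SR+4$. For $m=2$ it then says that the trace of $i$ on $H^0(2K_S)\simeq\CC^4$ is $1+K_SR$. This number is positive, so it is $2$ or $4$. The map $\phi_2$ is composed with $i$ exactly when $i$ acts as a scalar, that is, when the trace is $4$. \Qed

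\section{Numerical constraints}\label{numer}

Set $D:=2K_W+B'$. Comparing the formulas for $2K_V$ given by $h$ and by $\pi$, we get $\pi^*D\equiv h^*(2K_S)$. Hence $D$ is nef and $D^2=6$.

\begin{proposition}\label{num}
If $\phi_2$ is not composed with $i$, then:
\begin{description}
\item[a)] $DK_W=2$, \ $2K_W^2=R^2+1$, \ $B'^2=4K_W^2-2$ \ and \ $p_a(B')=K_W^2+1$;
\item[b)] $K_W^2\geq-2$;
\item[c)] if $W$ is rational, then $K_W^2\leq-1$.
\end{description}
\end{proposition}
{\bf Proof:} a) From $\pi^*B'=2h^*R$ we get $DB'=2K_SR=2$ and $B'^2=2R^2$. The first three equalities now follow from $2K_W=D-B'$, and the last one from adjunction on $S$.

b) Noether's formula reads $K^2=10-b_2$ on both $V$ and $W$. Since $b_2(W)\leq b_2(V)$, we have $K_W^2\geq K_V^2=3-5$.

c) As $D$ is nef and $DK_W>0$, we have $h^0(-K_W)=0$. On a rational surface, Riemann--Roch gives $h^0(-K_W)\geq K_W^2+1$. \Qed

\section{The possible quotients}\label{poss}

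Let $\rho:W\to P$ be a birational morphism onto a minimal surface and set $\overline{B'}:=\rho_*B'$.

\begin{theorem}[Rito \cite{Ri2}]\label{main}
Let $i$ be an involution of a smooth minimal surface of general type $S$ with $p_g=0$ and $K^2=3$, and assume that $\phi_2$ is not composed with $i$. Then $i$ has exactly five isolated fixed points. Unless $S/i$ is rational, we are in one of these cases:
\begin{description}
\item[a)] $P$ is an Enriques surface, and either
\begin{description}
\item[(i)] $\overline{B'}^2=10$, the singularities of $\overline{B'}$ are a quadruple point and at most one double point, and $p_a(B')\in\{0,-1\}$; or
\item[(ii)] $\overline{B'}^2=8$, the only singularity of $\overline{B'}$ is a $(3,3)$-point, and $p_a(B')=-1$.
\end{description}
\item[b)] ${\rm Kod}(P)=1$, $p_g(P)=q(P)=0$, $\overline{B'}^2=-2$, $p_a(\overline{B'})=1$, and the singularities of $\overline{B'}$ are at most two double points.
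\end{description}
Furthermore, there is a surface $S$ carrying an involution of type {\rm a) (i)} and one of type {\rm b)}, whose bicanonical map has degree $2$ and rational image.
\end{theorem}
{\bf Proof:} Lemma \ref{KR} gives $t=5$. Assume that $W$ is not rational. Since $q(W)=0$, it is not ruled, so $K_P$ is nef. Factor $\rho$ into $n$ blow-ups and write
$$K_W\equiv\rho^*K_P+F_1+\cdots+F_n,$$
where the $F_l$ are the total transforms of the exceptional curves. As $D$ is nef, $0\leq D\rho^*K_P\leq DK_W=2$. The index theorem gives $6K_P^2\leq4$, so $K_P^2=0$. Hence $P$ is an Enriques surface or ${\rm Kod}(P)=1$, and
$$n=-K_W^2\leq2.$$

In particular $\rho$ contracts only $(-1)$-curves and $(-2)$-curves. A rational component $\Gamma$ of $B'$ satisfies $0\leq D\Gamma=-4-\Gamma^2$, so it is not contracted. Thus the smooth curve $B'$ is the strict transform of $\overline{B'}$, and the singular points of $\overline{B'}$ are the $n$ centres of the blow-ups, with multiplicities $m_l=B'F_l=DF_l+2\geq2$. Proposition \ref{num} a) becomes
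\begin{equation}\label{key}
K_P\overline{B'}+\sum(m_l-2)=2,\qquad
\overline{B'}^2=-2+\sum(m_l^2-4),\qquad p_a(B')=1-n.
\end{equation}

If $A_k$ is not contracted by $\rho$, all terms of $0=K_WA_k=\rho^*K_P\cdot A_k+\sum F_lA_k$ are non-negative, so they all vanish. Therefore $\rho^*K_P\cdot A_k=0$ for every $k$, and $K_P\overline{B'}=\rho^*K_P\cdot B$ is even.

\medskip\noindent
{\bf Case 1:} $P$ is an Enriques surface.\\
Here $K_P\overline{B'}=0$, so the multiplicities are $(4)$, $(4,2)$ or $(3,3)$, up to order. By (\ref{key}), the first two give a) (i). In the third, $B'F_2$ is odd and $BF_2$ is even, so $A_kF_2\neq0$ for some $k$. Then the $(-2)$-curve $A_k$ is contracted, which forces the second centre to be infinitely near to the first. This is a) (ii).

\medskip\noindent
{\bf Case 2:} ${\rm Kod}(P)=1$.\\
Now $K_P$ has square zero and is not numerically trivial, so $K_P\overline{B'}=D\rho^*K_P>0$ by the index theorem. This number is even, hence (\ref{key}) gives $K_P\overline{B'}=2$, all $m_l=2$ and $\overline{B'}^2=-2$. This is b).

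\medskip
The last assertion is proved in the next section. \Qed

\section{Example}\label{example}

\subsection{Bidouble covers}\label{bidouble}

We use the following facts from \cite{Ca} and \cite{Pa}. Let $X$ be a smooth rational surface and let $D_1,D_2,D_3$ be non-empty smooth curves whose sum is reduced with normal crossings. Suppose that $f_1,f_2,f_3$ are rational functions such that ${\rm div}(f_kf_l)$ is congruent to $D_k+D_l$ modulo $2$ for $k\neq l$. Let $\psi:Y\to X$ be the normalization of $X$ in the field
$$\CC(X)(u,v),\qquad u^2=f_2f_3,\quad v^2=f_1f_2.$$
Then $Y$ is smooth and $\psi$ is a $\mathbb Z_2^2$-cover branched on $D_1+D_2+D_3$. Its involutions $i_1,i_2,i_3$ send $(u,v)$ to $(u,-v)$, $(-u,-v)$, $(-u,v)$, and $\psi^*D_k$ is twice the curve fixed by $i_k$. If $2L_k\equiv D_1+D_2+D_3-D_k$, then
\begin{equation}\label{pg}
p_g(Y)=\sum_{k=1}^3h^0(X,K_X+L_k).
\end{equation}

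\subsection{Construction of the surface}

\Step{1}{The branch curves.}
Let $x,y$ be affine coordinates on $Q:=\PP^1\times\PP^1$. Consider the automorphism $\sigma(x,y)=(y,-x)$ and its square $j(x,y)=(-x,-y)$. Put
$$a(x):=5x^2-35x+32,\qquad g(x):=-4+\frac{84(x-8)}{a(x)}.$$
Using $g'=(84-(g+4)a')/a$, one finds
$$
\begin{array}{c|ccccc}
x&4&-4&8&3&11\\ \hline
a(x)&-28&252&72&-28&252\\
g(x)&8&-8&-4&11&-3\\
g'(x)&-6/7&-6/7&7/6&&
\end{array}
$$
Let $G_0\subset Q$ be the graph of $g$, a smooth curve of bidegree $(2,1)$, and set $G_k:=\sigma^k(G_0)$. Let
$$p_1:=(4,8),\quad p_2:=\sigma(p_1)=(8,-4),\quad p_3:=(3,11),\quad p_4:=\sigma(p_3)=(11,-3).$$
We mark the direction of slope $-6/7$ at $\pm p_1$ and that of slope $7/6$ at $\pm p_2$. Since $\sigma$ turns a slope $s$ into $-1/s$, it permutes these four directions. The table gives the first row below, and $\sigma$ gives the others.
$$
\begin{array}{c|c|c}
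&\text{has the marked direction at}&\text{also contains}\\ \hline
G_0&\pm p_1,\ p_2&p_3,\ p_4\\
G_1&\pm p_2,\ -p_1&p_4,\ -p_3\\
G_2&\pm p_1,\ -p_2&-p_3,\ -p_4\\
G_3&\pm p_2,\ p_1&-p_4,\ p_3
\end{array}
$$
These incidences already exhaust the intersection numbers $G_kG_{k+2}=4=2+2$ and $G_kG_{k+1}=5=2+2+1$. So the four curves have no other intersections, all their tangencies are simple, and they cross transversally at $\pm p_3,\pm p_4$.

The lines $x=\pm3$ contain none of these points except $\pm p_3$. They are transverse to the graphs $G_0,G_2$. They are also transverse to $G_1,G_3$, because the equations $g(z)=3$ and $g(z)=-3$, that is,
$$5z^2-47z+128=0\quad\text{and}\quad 5z^2-119z+704=0,$$
have odd, hence non-zero, discriminants.

Let $c(x,y):=(y+4)a(x)-84(x-8)$ be the equation of $G_0$, and define
$$f_1:=c(x,y)\,c(-x,-y),\qquad f_2:=x^2-9,\qquad f_3:=f_1(y,-x).$$
These polynomials are $j$-invariant, of bidegrees $(4,2)$, $(2,0)$, $(2,4)$. They define $G_0+G_2$, the two lines, and $G_1+G_3$. All these curves avoid the fixed set $\{0,\infty\}^2$ of $j$, since a fixed point on $G_k$ would also lie on $G_{k+2}$.

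\Step{2}{The bidouble cover.}
Let $X\to Q$ be the blow-up of $\pm p_1,\pm p_2,\pm p_3$ and then of the four marked directions. The involution $j$ lifts to $X$. Let $E_k$ be the sum of the two $(-1)$-curves over $\pm p_k$ and, for $k=1,2$, let $Z_k$ be the sum of the two $(-2)$-curves over $\pm p_k$. Put
$$M_1:=Z_1+2E_1,\qquad M_2:=Z_2+2E_2,\qquad M:=M_1+M_2+E_3,$$
so that $M_1^2=M_2^2=-4$ and $E_3^2=-2$. Write $[r,s]$ for the pull-back to $X$ of $r\{x=\infty\}+s\{y=\infty\}$, and $C_k$ for the strict transform of the curve $f_k=0$. On $X$ we have
\begin{equation}\label{divs}
\begin{aligned}
{\rm div}(dx\wedge dy)&=M-[2,2],&\qquad {\rm div}f_1&=C_1+M+M_1-[4,2],\\
{\rm div}f_2&=C_2+E_3-[2,0],& {\rm div}f_3&=C_3+M+M_2-[2,4].
\end{aligned}
\end{equation}
Thus ${\rm div}f_k$ is congruent to $D_k+E_3$ modulo $2$, where
$$D_1:=C_1+Z_2,\qquad D_2:=C_2,\qquad D_3:=C_3+Z_1.$$
By Step 1, the $C_k$ are smooth, and their sum has normal crossings and is disjoint from $Z_1+Z_2$. So Section \ref{bidouble} gives a smooth cover $\psi:Y\to X$.

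Each of the four $(-2)$-curves in $Z_1+Z_2$ is a connected component of the branch locus, so it lifts to two disjoint $(-1)$-curves. Let $Y\to T$ be the contraction of these eight curves.

\Step{3}{The surface $S$.}
The formula
$$J(x,y,u,v):=(-x,-y,-u,-v)$$
defines an involution of $Y$ and of $T$, which commutes with the $i_k$. It also acts on the double cover $\Sigma\to Q$ given by $u^2=f_2f_3$. The branch curve of $\Sigma$ has bidegree $(4,4)$, and its singularities are nodes and two tacnodes. So $\Sigma$ is a K3 surface with rational double points, with $2$-form $dx\wedge dy/u$.

Over each fixed point of $j$, one of the functions $u$, $u/x^2$, $u/y^2$, $u/(xy)^2$ is regular and non-zero, and $J$ changes its sign. Hence $J$ acts freely on $\Sigma$, and therefore on $T$, which maps equivariantly to $\Sigma$. We define
$$S:=T/J,$$
and we keep the names $i_1,i_2,i_3$ for the induced involutions of $S$.

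\Step{4}{Invariants of $S$.}
Set $N:=[4,2]-M$ and consider the $J$-invariant form
$$\Omega:=\frac{(dx\wedge dy)^{\otimes2}}{f_1f_2f_3}.$$
By (\ref{divs}), its divisor on $X$ is $N-C_1-C_2-C_3$, so its divisor on $Y$ is $\psi^*(N+Z_1+Z_2)$. Now $\psi^*(Z_1+Z_2)$ is twice the exceptional divisor of $Y\to T$. It follows that $\psi^*N$ is the pull-back of $2K_S$, and that multiplication by $\Omega$ gives
\begin{equation}\label{bican}
H^0(S,2K_S)\simeq\{\varphi\in\CC(Y)^J:\ {\rm div}\,\varphi+\psi^*N\geq0\}.
\end{equation}

We have $N+{\rm div}f_1=C_1+Z_1+2E_1$. The degree of $N$ is $1$ on each component of $C_1$ and of $E_1$, and $0$ on each component of $Z_1$. So $N$ is nef, and $N^2=16-10=6$. Therefore $K_T^2=6$, and $S$ is minimal of general type with $K_S^2=3$.

From (\ref{divs}) we also get
$$K_X+L_1\equiv Z_1+E_1,\quad K_X+L_2\equiv[1,1]-E_1-E_2,\quad K_X+L_3\equiv[1,-1]+Z_2+E_2.$$
The first divisor is exceptional, so it has $h^0=1$. The third has $h^0=0$, since its image on $Q$ is not effective. A section of the second is a polynomial $(\alpha+\beta xy)+(\gamma x+\delta y)$ vanishing at $\pm p_1,\pm p_2$. Its even part and its odd part then vanish separately at $(4,8)$ and at $(8,-4)$, so both are zero. By (\ref{pg}), $H^0(Y,K_Y)$ is spanned by $dx\wedge dy/u$. As $J$ changes the sign of this form, $p_g(S)=0$.

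\Step{5}{The quotients $S/i_1$ and $S/i_2$.}
The fixed points of $Ji_k$ on $T$ lie over the fixed points of $j$ on $Q$, so they are finite in number. Hence the curve $R_k\subset S$ fixed by $i_k$ pulls back to $\frac12\psi^*C_k$ on $Y$. This gives $K_SR_k=\frac12NC_k$ and $R_k^2=\frac12C_k^2$. From (\ref{divs}) we find $NC_1=NC_2=2$, $C_1^2=-6$ and $C_2^2=-2$, so
$$K_SR_1=K_SR_2=1,\qquad R_1^2=-3,\qquad R_2^2=-1.$$
By Lemma \ref{KR}, $\phi_2$ is composed with neither $i_1$ nor $i_2$. We can therefore use Proposition \ref{num} and the list of cases already proved.

The surface $S/i_1$ is birational to $\Sigma/J$, hence to an Enriques surface. For $i_1$ we have $K_W^2=-1$ and $p_a(B')=0$, so $i_1$ is of type a) (i).

For $i_2$ we have $K_W^2=0$ and $p_a(B')=1$. The first equality shows that $S/i_2$ is not rational, and the second excludes a). So $i_2$ is of type b).

\Step{6}{The bicanonical map.}
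Let $U$ be the space of $j$-invariant functions $\varphi$ on $X$ with ${\rm div}\,\varphi+N\geq0$. It consists of the even polynomials of bidegree at most $(4,2)$ which vanish at $p_1,p_2,p_3$ and whose derivatives along the marked directions vanish at $p_1,p_2$. There are eight even monomials and five conditions, so $\dim U\geq3$.

Next consider the $J$-invariant function
$$w:=(x+2y)\,v.$$
Since $x+2y$ vanishes at $\pm p_2$, the polynomial $w^2=(x+2y)^2f_1f_2$, of bidegree $(8,4)$, vanishes on the divisor $2(Z_2+E_2)+(M+M_1)+E_3\geq2M$. So $w$ lies in the four-dimensional space (\ref{bican}), and
$$H^0(S,2K_S)\simeq U\oplus\CC w,\qquad\dim U=3.$$

We view $U$ as a space of sections of $N$. Let $C$ be a component of $C_1$ and let $E$ be the component of $E_1$ over $p_1$. A section in $U$ which vanishes on $C$ also vanishes on $j(C)$, so it is a multiple of $f_1$. A section in $U$ which vanishes on $E$ also vanishes on $j(E)$, hence at two points of $C$, hence on $C$ because $NC=1$. Thus the restrictions of $U$ to $C$ and to $E$ both have kernel $\CC f_1$, and so both are onto $H^0(\PP^1,\mathcal O(1))$.

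Consequently $U$ has no base point on $C_1+E_1$. It has none on $Z_1$, whose components meet $E_1$ and have $N$-degree $0$. These curves make up the zero set of the section $f_1$, so $U$ is free. It defines a $j$-invariant morphism $X\to\PP^2$ of degree $N^2=6$, which maps $C$ and $E$ onto the same line $\Lambda$, the one given by $f_1$. In the tower
$$\CC(\PP^2)\subset\CC(X)^j\subset\CC(S)$$
the first extension therefore has degree $3$, while the second has degree $4$.

Choose $f\in U\setminus\CC f_1$ and put
$$\theta:=\frac{w^2}{f_1f}=\frac{(x+2y)^2(x^2-9)}{f}\in\CC(X)^j.$$
This function has order $0$ along $C$. It has a pole along $E$, because $f$ vanishes at $p_1$ and $(x+2y)^2(x^2-9)$ does not. For a function pulled back from $\PP^2$, the orders along $C$ and $E$ are positive multiples of the order along $\Lambda$. Hence $\theta\notin\CC(\PP^2)$. As $3$ is prime, $\theta$ generates $\CC(X)^j$ over $\CC(\PP^2)$.

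The function field of $\phi_2(S)$ is $\CC(\PP^2)(w/f)$. It contains $\theta=(w/f)^2(f/f_1)$, so it equals $\CC(X)^j(w/f)$, a quadratic extension of $\CC(X)^j$. Therefore $\phi_2$ is a morphism of degree $2$, and its image has degree $(2K_S)^2/2=6$.

Finally, this field lies in $\CC(x,y,v)$. If $\tau:=v/c(x,y)$, then
$$\tau^2=(x^2-9)\,\frac{c(-x,-y)}{c(x,y)}$$
is a non-constant fractional linear function of $y$ over $\CC(x)$, so $\CC(x,y,v)=\CC(x,\tau)$. Thus $\phi_2(S)$ is unirational, and it is rational by Castelnuovo's theorem. This completes the proof of Theorem \ref{main}. \Qed

\begin{remark}\rm
Like the surface of \cite{Ri2}, $S$ has a hyperelliptic fibration of genus $3$, given here by $x^2$. Indeed, a general fibre is a connected $\mathbb Z_2^2$-cover of a line $x={\rm const}$, branched at two points of $C_1$ and four points of $C_3$, and its quotient by $i_3$ is rational.
\end{remark}

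\begin{remark}\rm
The two components of $C_2$ are exchanged by $j$, and each meets $D_1+D_3$ in four points. So for $i_2$ the curve $B'$ is an irreducible elliptic curve with $B'^2=-2$, and $K_W^2=0$. This is case e) of \cite[Theorem 5]{Ri2}; the example given there realizes cases a) and c).
\end{remark}

\end{document}
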